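\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\newcommand{\ee}{\varepsilon}
\renewcommand{\div}{{\rm div}\,}
\def\d{\partial}
\def\ddj{\dot \Delta_j}
\def\tilde{\widetilde}
\def\hat{\widehat}
\newcommand{\n}{\nabla}
\newcommand{\fd}{\frac{d}{2}}
\newcommand{\B}[1]{\dot B_{2,1}^{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{Optimal parameter-free estimates for local and non-local Korteweg capillary fluid models}
\author{Claude}
\date{Autonomous unpublished manuscript}

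\begin{document}

\maketitle

\begin{abstract}
We study the linear system with convection that governs the local and non-local Navier-Stokes-Korteweg models near a constant state. Charve and Haspot bounded its solutions for a Gaussian potential of small range, with a constant and an exponential rate that degenerate with the physical coefficients. We prove an estimate in which neither depends on the viscosities, the capillarity, the sound speed or the range of the potential, and in which the convecting field enters only through its gradient. The weights and the range of regularity are optimal. General potentials are allowed under a condition which, in the radial case, is also necessary. We extend the estimate, at all frequencies, to spaces built on $L^r$, $1\leq r\leq\infty$. As an application, we raise the order of convergence from the non-local to the local model from $1$ to $2$ if $d\geq4$, and to any order less than $2$ if $d=3$.
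\end{abstract}

\section{Introduction}

\subsection{Presentation of the system}

In diffuse interface models of a liquid and its vapour, the two phases are described by a single density $\rho$ and a single velocity $u$, defined on $\R^d$, $d\geq2$. They solve
$$
\begin{cases}
\d_t\rho+\div (\rho u)=0,\\
\d_t (\rho u)+\div (\rho u\otimes u)-\cA u+\n P(\rho)=\kappa\rho\n D[\rho].
\end{cases}
$$
Here $P$ is smooth, $\kappa>0$ and $\cA=\mu\Delta+(\lambda+\mu)\n\div$, with $\mu>0$ and $\nu=\lambda+2\mu>0$. We set $\nu_0=\min(\mu,\nu)$. In the local model, $D[\rho]=\Delta\rho$. In the non-local model (see \cite{Rohde}), $D[\rho]=\ee^{-2}(\phi_\ee*\rho-\rho)$, where $\phi_\ee=\ee^{-d}\phi(\cdot/\ee)$ and
\begin{equation}
\phi\geq0,\qquad \phi\mbox{ even},\qquad \int\phi\,dx=1,\qquad \int|x|^2\phi\,dx<\infty.
\label{potential}
\end{equation}
By the Gaussian potential we mean $\hat\phi(\xi)=e^{-|\xi|^2}$.

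With $\rho=1+q$ and $p=P'(1)>0$, both models take the form
$$
\begin{cases}
\d_t q+u\cdot\n q+\div u=-q\,\div u,\\
\d_t u+u\cdot\n u-\cA u+\n m^\ee(D)q=p\n\Pi(q)-J(q)\cA u,
\end{cases}
\leqno{(RW_\ee)}
$$
where $J(q)=\frac q{1+q}$, $\Pi(0)=0$, $\Pi'(q)=1-\frac{P'(1+q)}{p(1+q)}$ and
$$
m^\ee(\xi)=p+\kappa\,\frac{1-\hat\phi(\ee\xi)}{\ee^2}\quad(\ee>0),\qquad m^0(\xi)=p+\kappa|\xi|^2 .
$$
The value $\ee=0$ stands for the local model. The study of $(RW_\ee)$ rests on the following advected linear system, which we write for a general symbol $m$:
$$
\begin{cases}
\d_t q+v\cdot\n q+\div u=F,\\
\d_t u+v\cdot\n u-\cA u+\n m(D)q=G.
\end{cases}
\leqno{(L_m)}
$$

\subsection{Known results}

Following the work of Danchin \cite{Dinv} on the compressible Navier-Stokes system, small global solutions in critical Besov spaces were built by Danchin and Desjardins \cite{DD} for the local model. Charve and Haspot \cite{CH1} did the same for the Gaussian potential, uniformly in $\ee$. They also proved convergence to the local model at the rate $\ee^\alpha$, with a loss of $\alpha$ derivatives, for $\alpha\leq1$ ($\alpha<1$ if $d=2$).

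In \cite{CH2} these authors used a Lagrangian change of variable to follow the physical coefficients in the estimates for $(L_m)$, with a view to vanishing viscosity-capillarity limits. To state their result, we write $f_j=\ddj f$ (see the appendix), $M=\frac{\nu^2}{4\kappa}$, $\ell_j=\min(\ee^{-2},2^{2j})$ and
$$
V(t)=\int_0^t\|\n v\|_{\B{\fd}}\,d\tau,\qquad \cN(q,u)=\|u\|_{\B{s-1}}+\|q\|_{\B{s-1}}+\nu\|q\|_{\B{s}},
$$
$$
U(t)=\sum_{j\in\Z}2^{j(s-1)}\Big(\|u_j\|_{L_t^\infty L^2}+\nu_02^{2j}\|u_j\|_{L_t^1L^2}+(1+\nu2^j)\big(\|q_j\|_{L_t^\infty L^2}+\nu\ell_j\|q_j\|_{L_t^1L^2}\big)\Big).
$$

\begin{thm}[\cite{CH2}, Theorem 4]\label{thCH}
Let $m=m^\ee$ with the Gaussian potential, let $\ee$ be small enough and $1-\fd<s<\fd+1$. Then
$$
U(t)\leq C_{p,M}\exp\Big(C_{p,M}C_{visc}\Big(V(t)+\int_0^t\|v\|_{\B{\fd}}^2d\tau\Big)\Big)\Big(\cN(q_0,u_0)+\int_0^t\cN(F,G)\,d\tau\Big),
$$
where $C_{p,M}=C\max(\sqrt p,\frac1{\sqrt p})\max(M^2,\frac1M)$ and $C_{visc}=\frac{1+|\lambda+\mu|+\mu+\nu}{\nu_0}+\max(1,\nu^{-3})$.
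\end{thm}

In the regime $\kappa=\nu^2\to0$, the rate in this exponential is at least of order $\nu^{-3}$. Charve obtained the same bound for the order parameter model, that is $\hat\phi(\xi)=(1+|\xi|^2)^{-1}$, in \cite{Corder}. He treated large data locally in time in \cite{Clocal}, with constants depending on the viscosities and on $\kappa$. In both articles the order of convergence is again $\alpha\leq1$. For the local model, parabolic estimates and an $L^r$ theory are given in \cite{CDX}, and Song \cite{Song} uses dispersion to obtain bounds that are uniform for large $\kappa$.

An $L^r$ version of Theorem \ref{thCH} is announced in \cite[Section 3.6]{CH2}, for frequencies above a threshold of order $1/\ee$. As in \cite{CD,CMZ,Has}, the lower frequencies stay in $L^2$. For the system without capillarity, low frequencies outside $L^2$ have recently been considered in \cite{GSY}.

\subsection{Statement of the results}

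Throughout, $m$ is even, positive and $C^1$ on $\R^d\setminus\{0\}$. We use the conditions
\begin{align}
&K_1^{-1}m(\xi)\leq m(\eta)\leq K_1\frac{|\eta|^2}{|\xi|^2}\,m(\xi)\qquad\mbox{for }0<|\xi|\leq|\eta|,\tag{H1}\\
&|\xi|\,|\n m(\xi)|\leq K_2\big(m(\xi)+\nu^2|\xi|^2\big),\tag{H2}\\
&m\in C^{d+2}\quad\mbox{and}\quad|\xi|^{|\beta|}|\d^\beta m(\xi)|\leq K_3\,m(\xi)\qquad\mbox{for }|\beta|\leq d+2.\tag{H3}
\end{align}
For the Gaussian, order parameter and local models, all three hold with constants depending only on $d$. Conditions (H1) and (H2) hold for every potential satisfying \eqref{potential} (see Proposition \ref{symbols}).

\begin{defi}
We set $m_j=m(2^je_1)$,
$$
a_j=\sqrt{m_j}+\nu2^j,\qquad \omega_j=\frac{\nu2^{2j}m_j}{a_j^2}\sim\min\Big(\nu2^{2j},\frac{m_j}\nu\Big),
$$
and
\begin{align*}
\|(q,u)\|_{X^s}&=\sum_{j\in\Z}2^{j(s-1)}\big(a_j\|q_j\|_{L^2}+\|u_j\|_{L^2}\big),\\
\|(q,u)\|_{E^s(t)}&=\sum_{j\in\Z}2^{j(s-1)}\big(a_j\|q_j\|_{L_t^\infty L^2}+\|u_j\|_{L_t^\infty L^2}+\omega_ja_j\|q_j\|_{L_t^1L^2}+\|\cA u_j\|_{L_t^1L^2}\big).
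\end{align*}
\end{defi}

Our main result is the following.

\begin{thm}\label{main}
Assume {\rm (H1)}, {\rm (H2)} and $1-\fd<s\leq\fd+1$. There is a constant $C$, depending only on $d$, $s$ and $K_1$, with the following property. Let $\mu,\nu>0$, let $v\in L^1(0,T;L^\infty)$ with $V(T)<\infty$, and let $(q,u)\in L^\infty(0,T;X^s)$ solve $(L_m)$. Then for all $t\leq T$,
\begin{equation}
\|(q,u)\|_{E^s(t)}\leq Ce^{C(1+K_2)V(t)}\Big(\|(q_0,u_0)\|_{X^s}+\|(F,G)\|_{L_t^1X^s}\Big).
\label{mainest}
\end{equation}
\end{thm}

In the norms of Theorem \ref{thCH} it gives:

\begin{cor}\label{cor}
Let $m=m^\ee$ with the Gaussian potential, and $1-\fd<s\leq\fd+1$. There is $C=C(d,s)$ such that for all $\ee,p,\kappa,\mu,\nu>0$, and all $v$ and $(q,u)$ as above,
$$
U(t)\leq C\max\Big(\sqrt p,\frac1{\sqrt p}\Big)\max\Big(M,\frac1{\sqrt M}\Big)e^{CV(t)}\Big(\cN(q_0,u_0)+\int_0^t\cN(F,G)\,d\tau\Big).
$$
\end{cor}

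\begin{rem}
{\rm The exponential no longer contains any physical coefficient, nor the $L^2_t\B{\fd}$ norm of $v$. The smallness of $\ee$ is not needed and the endpoint $s=\fd+1$ is included. The factor depending on $M$ is the square root of the one in Theorem \ref{thCH}. It comes only from the choice of the weights in $U$ and $\cN$.}
\end{rem}

Let us turn to the $L^r$ setting. Before it is damped, a wave of frequency $2^j$ travels a distance at most of order
$$
R_j=2^{-j}N_j,\qquad\mbox{where}\quad N_j=\frac{a_j}{\nu2^j}=1+\frac{\sqrt{m_j}}{\nu2^j}.
$$
We therefore measure the $j$-th block in $L^2$ below this scale and in $L^r$ above it.

\begin{defi}
For $1\leq r\leq\infty$ and $R>0$, we set $\theta(r)=\fd-\frac dr$, $\bar r=\max(r,2)$ and
$$
\|f\|_{r,R}=R^{-\frac dr}\big\|\,\|f\|_{L^2(B(x,R))}\big\|_{L^r(dx)}.
$$
The norms of $X^s_r$ and $E^s_r(t)$ are those of $X^s$ and $E^s(t)$, with $L^2$ replaced by $\|\cdot\|_{r,R_j}$ in the $j$-th term. Likewise $V_r(t)=\int_0^t\sum_j2^{j\fd}\|\n v_j\|_{r,R_j}\,d\tau$.
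\end{defi}

For $r=2$ these are the previous quantities, up to a constant factor. In general, Lemma \ref{amalgam} gives, with $\theta=\theta(r)$,
\begin{equation}
\min(1,N_j^\theta)\|f_j\|_{L^r}\lesssim2^{j\theta}\|f_j\|_{r,R_j}\lesssim\max(1,N_j^\theta)\|f_j\|_{L^r}.
\label{compare}
\end{equation}

\begin{thm}\label{mainr}
Assume {\rm (H1)} and {\rm (H3)}. Let $1\leq\varrho\leq r\leq\infty$ be such that $\delta=\frac d{\bar r}+\frac d{\bar\varrho}-\fd\geq0$, and let $1-\delta<s\leq\fd+1$. Let $v\in L^1(0,T;L^\infty)$ with $V_\varrho(T)<\infty$, and let $(q,u)\in L^\infty(0,T;X_r^s)$ solve $(L_m)$. Then for all $t\leq T$,
$$
\|(q,u)\|_{E_r^s(t)}\leq Ce^{CV_\varrho(t)}\Big(\|(q_0,u_0)\|_{X_r^s}+\|(F,G)\|_{L_t^1X_r^s}\Big),
$$
where $C$ depends only on $d$, $s$, $r$, $\varrho$, $K_1$ and $K_3$.
\end{thm}

\begin{rem}
{\rm With $\varrho=2$, which is the assumption on $v$ in Theorem \ref{main}, every $r\in[2,\infty]$ is allowed. The choice $\varrho=r$ is allowed for $1\leq r\leq4$.

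For the Gaussian potential, $N_j\leq2+\sqrt\kappa/\nu$ as soon as $2^j\geq\sqrt p/\nu$. Above this threshold, which does not depend on $\ee$, the norms are thus the usual $L^r$ Besov norms, up to the factor $(2+\sqrt\kappa/\nu)^{|\theta|}$. Below it, they are weaker than the $L^2$ norms if $r>2$.}
\end{rem}

The next theorem describes in which sense these results are sharp. A solution is called free if $v=0$, $F=0$ and $G=0$.

\begin{thm}\label{sharp}
Assume {\rm (H1)}.
\begin{enumerate}
\item Consider a free solution on $\R_+$ with spectrum in $\{\frac43\leq2^{-j}|\xi|\leq\frac32\}$. If $q_0=0$, then $\|\cA u\|_{L^1L^2}\sim\|u_0\|_{L^2}$. If $u_0=0$, then
$$
\omega_j\|q\|_{L^1L^2}\sim\|q_0\|_{L^2}\qquad\mbox{and}\qquad\|u\|_{L^\infty L^2}+\|\cA u\|_{L^1L^2}\sim a_j\|q_0\|_{L^2}.
$$
For every $M>0$, the factor $\max(M,M^{-1/2})$ in Corollary \ref{cor} is attained up to a constant.
\item If $s\notin\,]1-\fd,\fd+1]$, then \eqref{mainest} is false, even for fixed $\mu$, $\nu$, $m$ and with any nondecreasing function of $V(t)$ in place of the exponential.
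\item Let $m$ be radial and $1-\fd<s\leq\fd+1$. Then \eqref{mainest} holds with a factor $Ce^{CV(t)}$ independent of the viscosities if and only if $|\xi||\n m(\xi)|/m(\xi)$ is bounded.
\item Let $m=\kappa|\xi|^2$ with $\kappa\geq\nu^2$, so that $N_j=N=1+\sqrt\kappa/\nu$. For each $r\in[1,\infty]$, there is a free solution with spectrum in $\{\frac34\leq|\xi|\leq\frac83\}$ along which $\sqrt\kappa\|q\|_{L^r}+\|u\|_{L^r}$ grows by a factor at least $c(d)N^{|\theta(r)|}$.
\end{enumerate}
\end{thm}

\begin{rem}
{\rm The condition in point 3 does not follow from \eqref{potential}. For $d=2$ and $\phi=c(1-|x|^2)_+^{-3/4}$, the function $\hat\phi$ is a multiple of $|\xi|^{-1/4}J_{1/4}(|\xi|)$, where $J_{1/4}$ is the Bessel function. Hence $|\xi||\n\hat\phi|$ is unbounded, and for this potential the estimate cannot be uniform in the viscosities.

Point 4 shows that the loss given by \eqref{compare} cannot be reduced in the range of frequencies where capillarity dominates. We do not claim this in the acoustic range $m_j\sim p$.}
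\end{rem}

Finally we return to $(RW_\ee)$. We denote by $E_\ee^s$ the norm $E^s(\infty)$ associated with $m^\ee$.

\begin{thm}\label{nonlinear}
Let $\phi$ be Gaussian. There are $\eta,C>0$, depending only on $d$ and $\Pi$, such that if
$$
Y_0=\|u_0\|_{\B{\fd-1}}+\sqrt p\,\|q_0\|_{\B{\fd-1}}+(\nu+\sqrt\kappa)\|q_0\|_{\B{\fd}}\leq\eta\nu_0,
$$
then for every $\ee\geq0$ system $(RW_\ee)$ has a unique global solution, and $\|(q^\ee,u^\ee)\|_{E_\ee^{d/2}}\leq CY_0$. If $d\geq3$, $0\leq\alpha\leq2$ and $\alpha<d-1$, then, with $\eta$ and $C$ depending also on $\alpha$,
$$
\|(q^\ee-q^0,u^\ee-u^0)\|_{E_\ee^{d/2-\alpha}}\leq C\Big(1+\frac{\sqrt\kappa}\nu\Big)\ee^\alpha\,Y_0.
$$
\end{thm}

Section 2 deals with the symbol and with the system without convection. Section 3 proves Theorems \ref{main} and \ref{mainr} and Corollary \ref{cor}. Sections 4 and 5 prove Theorems \ref{sharp} and \ref{nonlinear}. The appendix collects the properties of the function spaces. The constants implicit in $\lesssim$ and $\sim$ depend only on the quantities allowed in the statement being proved.

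\section{Linear estimates}

\subsection{The capillary symbols}

\begin{prop}\label{symbols}
If $\phi$ satisfies \eqref{potential}, then $m^\ee(\xi)\sim p+\kappa\min(\ee^{-2},|\xi|^2)$. Moreover {\rm (H1)} holds with $K_1=C(\phi)$, and {\rm (H2)} holds with $K_2=C(\phi)\sqrt\kappa/\nu$. If $|\xi||\n\hat\phi(\xi)|$ is bounded, one can also take $K_2=C(\phi)$. For the Gaussian, order parameter and local models, {\rm (H1)--(H3)} hold with constants depending only on $d$.
\end{prop}

\noindent\textbf{Proof:} The function $1-\hat\phi(\xi)=\int(1-\cos(y\cdot\xi))\phi(y)\,dy$ is $C^2$ and positive for $\xi\neq0$. It has a positive definite Hessian at $0$ and tends to $1$ at infinity. Hence it is comparable to $\min(1,|\xi|^2)$, which gives the first assertion and (H1).

Next, $|\n\hat\phi(\xi)|\lesssim\min(1,|\xi|)$, so that
$$
|\xi||\n m^\ee|\lesssim\kappa|\xi|\min(\ee^{-1},|\xi|)\lesssim\sqrt\kappa\,|\xi|\sqrt{m^\ee}\leq\frac{\sqrt\kappa}\nu\big(m^\ee+\nu^2|\xi|^2\big).
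$$
If $|\xi||\n\hat\phi|$ is bounded, it is $\lesssim\min(1,|\xi|^2)$, and then $|\xi||\n m^\ee|\lesssim m^\ee$. For the two explicit potentials we have $|\xi|^{|\beta|}|\d^\beta\hat\phi|\lesssim\min(1,|\xi|^2)$ for all $\beta\neq0$, which gives (H3). The local case is immediate. $\blacksquare$

\medskip
We shall often use the following consequences of (H1): $m(\xi)\sim m_j$ for $|\xi|\sim2^j$, and
\begin{equation}
a_l\lesssim a_j\lesssim2^{j-l}a_l\qquad\mbox{for }l\leq j.
\label{slow}
\end{equation}
In particular $R_j\sim R_l$ when $|j-l|$ is bounded.

\subsection{Pointwise estimates}

Let $\Lambda=|D|$ and let $\mathbb P$ be the Leray projector. As in \cite{Dinv}, we set $h=\Lambda^{-1}\div u$ and $w=\mathbb Pu$, so that
\begin{equation}
u=w-\n\Lambda^{-1}h,\qquad\cA u=\mu\Delta w+\nu\n\Lambda h.
\label{helm}
\end{equation}
For a free solution, $w$ solves a heat equation and $\d_t(\hat q,\hat h)=-\cB(\xi)(\hat q,\hat h)$. The matrix $\cB$, and the change of unknown $\cT$ that we shall use, are
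$$
\cB=\begin{pmatrix}0&|\xi|\\-|\xi|m&\nu|\xi|^2\end{pmatrix},\qquad
\cT=\begin{pmatrix}a&0\\-\frac\nu2|\xi|&1\end{pmatrix},\qquad a(\xi)=\Big(m(\xi)+\frac{\nu^2|\xi|^2}4\Big)^{\frac12}.
$$

\begin{lem}\label{symm}
For all $\xi\neq0$ and $y=(y_1,y_2)\in\mathbb C^2$,
$$
\frac13|\cT y|^2\leq a^2|y_1|^2+|y_2|^2\leq3|\cT y|^2\qquad\mbox{and}\qquad{\rm Re}\,(\cT\cB y\,|\,\cT y)\geq\frac{\nu|\xi|^2m}{6a^2}|\cT y|^2.
$$
\end{lem}

\noindent\textbf{Proof:} The first assertion follows from $\frac\nu2|\xi|\leq a$. If $y'=-\cB y$, then $(y_2-\nu|\xi|y_1)'=|\xi|my_1$, and we get the two identities
\begin{align}
\frac d{dt}\big(m|y_1|^2+|y_2|^2\big)&=-2\nu|\xi|^2|y_2|^2,\label{energy}\\
\frac d{dt}\big(m|y_1|^2+\big|y_2-\nu|\xi|y_1\big|^2\big)&=-2\nu|\xi|^2m|y_1|^2.\label{entropy}
\end{align}
The mean of these two quadratic forms is $|\cT y|^2$. Therefore
$$
2\,{\rm Re}\,(\cT\cB y\,|\,\cT y)=\nu|\xi|^2\big(m|y_1|^2+|y_2|^2\big),
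$$
and we conclude with $m\leq a^2$. $\blacksquare$

\begin{rem}
{\rm Identities \eqref{energy} and \eqref{entropy} are the linear forms of the energy balance and of the Bresch-Desjardins entropy balance \cite{BDL}. Such combinations are classical (see \cite{Dinv,CH1}). For the local model, $|\cT y|^2$ is the functional of \cite[Section 2.2]{CDX}.}
\end{rem}

\section{Proof of the advected linear estimates}

\subsection{Presentation of the method}

In \cite{CH2}, convection is treated as a force at low frequencies. At high frequencies, the errors due to the change of variable are absorbed by the dissipation. Both steps cost negative powers of the viscosity. Here we commute the convection with $\cT(D)$. The commutator is bounded by $\n v$ times the energy, so no convection term has to be absorbed by the dissipation.

To pass to $L^r$, we apply the $L^2$ estimate in windows of size comparable to $R_j$ that move with the flow. Norms of type $\ell^r(L^2)$ are a known tool for Schr\"odinger equations: see \cite{JN}, and \cite{MMT} where the size of the cubes depends on the frequency.

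The two theorems are proved together. We call (A) the setting of Theorem \ref{main}, where $r=\varrho=2$ and $\delta=\fd$, and (B) the setting of Theorem \ref{mainr}.

\subsection{Estimates for one block in $L^2$}

Fix $j\in\Z$ and $b\in L^1(0,T;W^{1,\infty})$, and consider
\begin{equation}
\begin{cases}
\d_tq+b\cdot\n q+\Lambda h=f,\\
\d_th+b\cdot\n h-\nu\Delta h-\Lambda m(D)q=g,\\
\d_tw+b\cdot\n w-\mu\Delta w=k.
\end{cases}
\label{block}
\end{equation}
We set $\Gamma=(1+K_2)\|\hat{\n b}\|_{L^1}$ in case (A) and $\Gamma=\|\n b\|_{L^\infty}$ in case (B). Given a norm $\|\cdot\|$ in the space variable, we define
$$
\cE=a_j\|q\|+\|h\|+\|w\|,\qquad\cS=a_j\|f\|+\|g\|+\|k\|,
$$
$$
\cD=\omega_ja_j\|q\|+\nu2^{2j}\|h\|+\mu2^{2j}\|w\|.
$$
Our aim is the inequality
\begin{equation}
\sup_{[0,T]}\cE+\int_0^T\cD\,dt\lesssim\cE(0)+\int_0^T\cS\,dt.
\label{blockest}
\end{equation}

We begin with two standard commutator bounds. We denote by $\check S$ the convolution kernel of a multiplier $S(D)$.

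\begin{lem}\label{comm}
Let $S\in C_c^1(\R^d)$. For all $r\in[1,\infty]$ and $R>0$,
\begin{align}
\|[b\cdot\n,S(D)]f\|_{L^2}&\lesssim\|\n S\|_{L^\infty}\|\hat{\n b}\|_{L^1}\|\n f\|_{L^2},\label{comm1}\\
\|[b\cdot\n,S(D)]f\|_{r,R}&\lesssim\big\||z|\check S\big\|_{L^1}\|\n b\|_{L^\infty}\|\n f\|_{r,R}.\label{comm2}
\end{align}
\end{lem}

\noindent\textbf{Proof:} Write $b(y)=b(0)+(2\pi)^{-d}\int_{\eta\neq0}(e^{iy\cdot\eta}-1)\hat b(\eta)\,d\eta$. The operator
$$
[e^{iy\cdot\eta},S(D)]=e^{iy\cdot\eta}\big(S(D)-S(D+\eta)\big)
$$
has norm at most $|\eta|\|\n S\|_{L^\infty}$ on $L^2$, which gives \eqref{comm1}. The commutator also equals $\int\check S(z)(b(y)-b(y-z))\cdot\n f(y-z)\,dz$, so \eqref{comm2} follows from Lemma \ref{amalgam}(a). $\blacksquare$

\medskip
Let $\cC=\{\frac34\leq|\xi|\leq\frac83\}$ and $\cC'=\{\frac12\leq|\xi|\leq3\}$. For a small constant $c>0$, we write
$$
\cK_\omega[\Sigma](t)=e^{-c\omega t}\cE(0)+\int_0^te^{-c\omega(t-\tau)}\Sigma(\tau)\,d\tau.
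$$

\begin{prop}\label{L2}
Let $(q,h,w)\in C([0,T];L^2)$ solve \eqref{block}, with spectrum in $2^j\cC'$. Assume that $\int_0^T\Gamma\,dt\leq1$. Then, for the $L^2$ norm and at every time,
\begin{equation}
a_j\|q\|+\|h\|\lesssim\cK_{\omega_j}[\cS],\qquad\|h\|\lesssim\cK_{\nu2^{2j}}\big[\cS+2^jm_j\|q\|\big],\qquad\|w\|\lesssim\cK_{\mu2^{2j}}[\cS].
\label{duhamel}
\end{equation}
Moreover, for any norm, \eqref{duhamel} implies \eqref{blockest}.
\end{prop}

\noindent\textbf{Proof:} Fix $\tilde\varphi\in C_c^\infty(\{\frac14<|\xi|<4\})$, even and equal to $1$ on $\cC'$. Let $\cT_j=\tilde\varphi(2^{-j}\cdot)\cT$ and $Z=\cT_j(D)(q,h)$. By Lemma \ref{symm}, $\|Z\|\sim a_j\|q\|+\|h\|$. We have
$$
\d_tZ+b\cdot\n Z+(\cT\cB)(D)(q,h)=\cT_j(D)(f,g)+[b\cdot\n,\cT_j(D)](q,h).
$$

Let $S$ be an entry of the first column of $\cT_j$. In case (A), (H2) gives $|\xi||\n a|\lesssim(1+K_2)a$, hence $\|\n S\|_{L^\infty}\lesssim(1+K_2)2^{-j}a_j$. In case (B), (H3) gives $|\xi|^{|\beta|}|\d^\beta a|\lesssim a$ for $|\beta|\leq d+2$, hence $\||z|\check S\|_{L^1}\lesssim2^{-j}a_j$ by \eqref{kernel}. The second column satisfies the same bounds with $a_j$ replaced by $1$. By Lemma \ref{comm} with $r=2$, the commutator has norm $\lesssim\Gamma\|Z\|$ in both cases.

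We now take the scalar product with $Z$ and use Lemma \ref{symm}. Since $\|\div b\|_{L^\infty}\lesssim\Gamma$, we get
$$
\frac d{dt}\|Z\|+c\,\omega_j\|Z\|\lesssim\Gamma\|Z\|+\cS.
$$
Gronwall's lemma gives the first inequality in \eqref{duhamel}. The other two follow in the same way from the scalar product of the last two equations of \eqref{block} with $h$ and $w$.

For the last assertion, note that
$$
\|\cK_\omega[\Sigma]\|_{L^\infty_T}+\omega\|\cK_\omega[\Sigma]\|_{L^1_T}\lesssim\cE(0)+\|\Sigma\|_{L^1_T}.
$$
Thus the first and third inequalities in \eqref{duhamel} bound all the terms of \eqref{blockest}, except $\nu2^{2j}\|h\|_{L^1_T}$. If $m_j\geq\nu^22^{2j}$, then $\omega_j\geq\nu2^{2j}/4$, and the first inequality bounds this term too. Otherwise $2^jm_j\leq2\omega_ja_j$, and we use the second inequality. $\blacksquare$

\subsection{Localization along the flow}

\begin{prop}\label{Lr}
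In case {\rm (B)}, there is $c_0>0$ with the following property. Let $(q,h,w)$ solve \eqref{block}, have spectrum in $2^j\cC$, and be continuous in time for the norm $\|\cdot\|_{r,R_j}$. If $\int_0^T\Gamma\,dt\leq c_0$, then \eqref{blockest} holds for this norm.
\end{prop}

\noindent\textbf{Proof:} Let $R=AR_j$, where $A\geq1$ will be chosen at the end. Until then we use the norm $\|\cdot\|=\|\cdot\|_{r,R}$, and the constants do not depend on $A$.

Fix a real Schwartz function $\zeta$ with spectrum in $B(0,\frac14)$, such that $\zeta(0)=1$ and $\zeta\geq\frac12$ on $B(0,1)$. Any even $\hat\zeta\geq0$ with this support, suitably normalized, will do. Let $\psi_t$ be the flow of $b$, and set
$$
\zeta^x(t,y)=\zeta\Big(\frac{y-\psi_t(x)}R\Big),\qquad\dot\zeta^x=(\d_t+b\cdot\n_y)\zeta^x.
$$
Since $R\geq2^{-j}$, for each $x$ the triple $\zeta^x(q,h,w)$ has spectrum in $2^j\cC'$. It belongs to $C([0,T];L^2)$ and solves \eqref{block} with the forces
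\begin{align*}
f^x&=\zeta^xf+\dot\zeta^xq+[\Lambda,\zeta^x]h,\\
g^x&=\zeta^xg+\dot\zeta^xh-\nu[\Delta,\zeta^x]h-[\Lambda m(D),\zeta^x]q,\\
k^x&=\zeta^xk+\dot\zeta^xw-\mu[\Delta,\zeta^x]w.
\end{align*}

For a function $\Phi(x,y)$, let $[\![\Phi]\!]=R^{-d/r}\|\Phi\|_{L^r_xL^2_y}$. If $c_0\leq1$, the Jacobian determinant of $\psi_t$ is comparable to $1$. Lemma \ref{amalgam}(b) then gives $[\![\zeta^xH]\!]\sim\|H\|$ for any function $H(y)$. Next,
$$
|\dot\zeta^x|=\frac1R\Big|\big(b(y)-b(\psi_t(x))\big)\cdot(\n\zeta)\Big(\frac{y-\psi_t(x)}R\Big)\Big|\lesssim\Gamma\,\zeta_1\Big(\frac{y-\psi_t(x)}R\Big),
$$
with $\zeta_1(y)=|y||\n\zeta(y)|$. Therefore $[\![\dot\zeta^xH]\!]\lesssim\Gamma\|H\|$.

For a multiplier $S(D)$ we have
$$
[S(D),\zeta^x]H(y)=-\frac1R\int_0^1\!\!\int\check S(z)\,z\cdot(\n\zeta)\Big(\frac{y-\tau z-\psi_t(x)}R\Big)H(y-z)\,dz\,d\tau.
$$
Minkowski's inequality, translation invariance and Lemma \ref{amalgam}(b) give
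$$
\big[\!\big[\,[S(D),\zeta^x]H\,\big]\!\big]\lesssim R^{-1}\big\||z|\check S\big\|_{L^1}\|H\|.
$$
In the commutators appearing in $f^x$, $g^x$ and $k^x$, the multipliers act on functions with spectrum in $2^j\cC'$. We may thus multiply their symbols by $\tilde\varphi(2^{-j}\cdot)$ and use \eqref{kernel}. The contribution of these commutators to $a_j[\![f^x]\!]+[\![g^x]\!]+[\![k^x]\!]$ is then
$$
\lesssim R^{-1}\big(a_j\|h\|+m_j\|q\|+\mu2^j\|w\|\big)\leq A^{-1}\cD,
$$
because $R_j^{-1}=\nu2^{2j}/a_j\leq2^j$ and $R_j^{-1}m_j=\omega_ja_j$.

We write \eqref{duhamel} for $\zeta^x(q,h,w)$ and take the $L^r$ norm in $x$ at each fixed time. By Minkowski's inequality, \eqref{duhamel} holds for $(q,h,w)$ in the norm $\|\cdot\|_{r,R}$, with $\cS$ replaced by $\cS+\Gamma\cE+A^{-1}\cD$. The last part of Proposition \ref{L2} yields
$$
\sup_{[0,T]}\cE+\int_0^T\cD\,dt\leq C\Big(\cE(0)+\int_0^T\cS\,dt+c_0\sup_{[0,T]}\cE+\frac1A\int_0^T\cD\,dt\Big).
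$$
We choose $A=2C$ and $c_0=1/(2C)$. With $A$ fixed, the norms $\|\cdot\|_{r,R}$ and $\|\cdot\|_{r,R_j}$ are equivalent. $\blacksquare$

\subsection{Estimates on the remainder terms}

Let $b_j=\dot S_{j-3}v$. For a smooth function $\vartheta$ supported in $\cC$, we set $\vartheta_j=\vartheta(2^{-j}D)$ and
$$
\cR_jf=b_j\cdot\n\vartheta_jf-\vartheta_j(v\cdot\n f).
$$
The next lemma adapts the usual commutator estimate (see \cite[Chapter 2]{BCD}) to our norms.

\begin{lem}\label{remainder}
Let $r$, $\varrho$, $\delta$ be as in Theorem \ref{mainr}, and let $\sigma>-\delta$. Let $(W_j)$ be a positive sequence such that $2^{(j-l)\sigma}\lesssim W_j/W_l\lesssim2^{(j-l)(\fd+1)}$ for $l\leq j$. Under {\rm (H1)},
$$
\sum_jW_j\|\cR_jf\|_{r,R_j}\lesssim\Big(\sum_k2^{k\fd}\|\n v_k\|_{\varrho,R_k}\Big)\sum_lW_l\|f_l\|_{r,R_l}.
$$
\end{lem}

\noindent\textbf{Proof:} Put $\beta_k=2^{k\fd}\|\n v_k\|_{\varrho,R_k}\sim2^{k(\fd+1)}\|v_k\|_{\varrho,R_k}$ and $n_l=\|f_l\|_{r,R_l}$. By \eqref{compare} and Lemma \ref{amalgam}(c),
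\begin{equation}
\|f_l\|_{L^{r_1}}\lesssim2^{l\theta(r_1)}\|f_l\|_{r,R_l}\qquad\mbox{for }\bar r\leq r_1\leq\infty.
\label{bern}
\end{equation}
The same holds for $v_k$ with $\varrho$ in place of $r$. In particular $\|\n b_j\|_{L^\infty}\lesssim\sum_k\beta_k$. We decompose
$$
\cR_jf=[b_j\cdot\n,\vartheta_j]\sum_{|l-j|\leq2}f_l-\sum_{k\geq j-3}\ \sum_l\vartheta_j(v_k\cdot\n f_l).
$$
By \eqref{comm2}, the first term has norm $\lesssim(\sum_k\beta_k)\sum_{|l-j|\leq2}n_l$, which is acceptable. Because of the spectral supports, only two families of terms remain in the double sum.

\emph{First case: $j-3\leq k\leq j+4$ and $l\leq j+5$.} Since $\varrho\leq r$ and $R_k\sim R_j$,
$$
\|\vartheta_j(v_k\cdot\n f_l)\|_{r,R_j}\lesssim\|v_k\|_{\varrho,R_k}\|\n f_l\|_{L^\infty}\lesssim2^{(l-j)(\fd+1)}\beta_kn_l.
$$
After multiplication by $W_j$ this is $\lesssim\beta_kW_ln_l$. Each $k$ corresponds to only eight values of $j$, so we can sum.

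\emph{Second case: $k\geq j+5$ and $|l-k|\leq2$.} Define $\gamma$ by $\frac1\gamma=\frac1{\bar r}+\frac1{\bar\varrho}$. Our assumptions give $1\leq\gamma\leq\min(2,r)$, $\theta(\gamma)=-\delta$ and $\theta(\bar r)+\theta(\bar\varrho)=\fd-\delta$. Using Lemma \ref{amalgam}(c) and (d), then H\"older's inequality and \eqref{bern}, we get
$$
\|\vartheta_j(v_k\cdot\n f_l)\|_{r,R_j}\lesssim\|\vartheta_j(v_k\cdot\n f_l)\|_{\gamma,R_j}\lesssim2^{j\delta}\|v_k\|_{L^{\bar\varrho}}\|\n f_l\|_{L^{\bar r}}\lesssim2^{(j-k)\delta}\beta_kn_l.
$$
After multiplication by $W_j$ this is $\lesssim2^{(j-k)(\delta+\sigma)}\beta_kW_ln_l$, which is summable over $j\leq k$. $\blacksquare$

\subsection{End of the proof}

\noindent\textbf{Proof of Theorems \ref{main} and \ref{mainr}:} Let $\tilde V=(1+K_2)V$ in case (A) and $\tilde V=V_\varrho$ in case (B). Assume first that $\tilde V(T)\leq c_1$, for a small constant $c_1$.

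We apply $\ddj$ to the first equation of $(L_m)$, and $\Lambda^{-1}\div\ddj$ and $\mathbb P\ddj$ to the second. Then $(q_j,h_j,w_j)$ solves \eqref{block} with $b=b_j$. The forces are $F_j$, $\Lambda^{-1}\div G_j$ and $\mathbb PG_j$, plus remainders of the form $\cR_jq$ in the first equation and $\cR_ju^i$ in the other two. These equations show that the blocks are continuous in time.

We have $\int_0^T\Gamma\,dt\lesssim c_1$ for all $j$. In case (B) this was seen after \eqref{bern}. In case (A) it follows from $\|\hat{\n v_k}\|_{L^1}\lesssim2^{k\fd}\|\n v_k\|_{L^2}$. Hence \eqref{blockest} holds for all $j$, by Proposition \ref{L2} or \ref{Lr}. Moreover, by \eqref{helm},
$$
\|u_j\|\sim\|h_j\|+\|w_j\|,\qquad\|\cA u_j\|\sim\nu2^{2j}\|h_j\|+\mu2^{2j}\|w_j\|.
$$

We multiply \eqref{blockest} by $2^{j(s-1)}$ and sum over $j$. Thanks to \eqref{slow} and to $1-\delta<s\leq\fd+1$, Lemma \ref{remainder} applies with $\sigma=s-1$, both to $W_j=2^{j(s-1)}$ and to $W_j=2^{j(s-1)}a_j$. We obtain
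$$
\|(q,u)\|_{E_r^s(T)}\leq C\Big(\|(q_0,u_0)\|_{X_r^s}+\|(F,G)\|_{L_T^1X_r^s}+c_1\|(q,u)\|_{L_T^\infty X_r^s}\Big).
$$
The last norm is finite and does not exceed the left-hand side. It is therefore absorbed if $c_1$ is small.

In general, we cut $[0,t]$ into $n\leq1+\tilde V(t)/c_1$ intervals, on each of which $\tilde V$ increases by at most $c_1$. Iterating the previous bound gives the result with a factor $n(2C)^n\leq C'e^{C'\tilde V(t)}$. $\blacksquare$

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}:} By Proposition \ref{symbols}, $m_j\sim p+\kappa\ell_j$. Hence
$$
\min(1,\sqrt p)(1+\nu2^j)\lesssim a_j\lesssim\max(1,\sqrt p)\max(1,M^{-\frac12})(1+\nu2^j)
$$
and
$$
\frac{\nu\ell_j}{\omega_j}\sim\frac{\ell_j}{2^{2j}}+\frac{\nu^2\ell_j}{m_j}\lesssim\max(1,M).
$$
We also have $\nu_02^{2j}\|u_j\|_{L^2}\lesssim\|\cA u_j\|_{L^2}$. It remains to insert these bounds in \eqref{mainest}. $\blacksquare$

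\section{Optimality of the estimates}

This section proves the four points of Theorem \ref{sharp}.

\subsection{The weights}

The solution coincides with its $j$-th block. The upper bounds follow from Proposition \ref{L2} with $b=0$, which then uses only (H1). That proposition also shows that the solution tends to $0$ as $t\to\infty$.

The energy identity gives
$$
\|\sqrt m(D)q_0\|_{L^2}^2+\|u_0\|_{L^2}^2=-2\int_0^\infty(\cA u\,|\,u)\,dt\leq2\|u\|_{L^\infty L^2}\|\cA u\|_{L^1L^2}.
$$
This settles the case $q_0=0$. If $u_0=0$, it bounds $\|u\|_{L^\infty L^2}+\|\cA u\|_{L^1L^2}$ from below by $c\sqrt{m_j}\|q_0\|_{L^2}$. In this case $u$ is a gradient, so $\nu\n q_0=\int_0^\infty\cA u\,dt$, which gives the lower bound $c\nu2^j\|q_0\|_{L^2}$. Finally, integrating \eqref{entropy} yields
$$
a_j^2\|q_0\|_{L^2}^2\lesssim\nu2^{2j}m_j\|q\|_{L^\infty L^2}\|q\|_{L^1L^2}\lesssim\omega_ja_j^2\|q_0\|_{L^2}\|q\|_{L^1L^2}.
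$$

For Corollary \ref{cor}, take $\mu=\nu$ and $u_0=0$. Choose $j$ with $\min(\nu,\sqrt\kappa)2^j\geq1+\sqrt p$, and any $\ee\leq2^{-j}$. Then $m_j\sim\kappa2^{2j}$ and
$$
\frac{U(\infty)}{\cN(q_0,0)}\gtrsim\frac{a_j}{\nu2^j}+\frac{\nu2^{2j}}{\omega_j}\gtrsim M^{-\frac12}+M.\qquad\blacksquare
$$

\subsection{The range of regularity}

Assume that \eqref{mainest} holds with a nondecreasing factor $\Phi(V(t))$. Let $v$ be a Schwartz field independent of time, and let $(q,u)\in C^1([0,1];X^s)$ have spectrum in a fixed ball. On $[0,\tau]$, we regard $(q,u)(t/\tau)$ as a solution of $(L_m)$ with the field $v/\tau$, the forces being defined by the equations. The terms $\div u$, $\cA u$ and $\n m(D)q$ contribute $O(\tau)$ to the norm of the forces. Letting $\tau\to0$, we get
\begin{equation}
\|(q,u)(1)\|_{X^s}\leq\Phi\big(\|\n v\|_{\B{\fd}}\big)\Big(\|(q,u)(0)\|_{X^s}+\int_0^1\|(\d_t+v\cdot\n)(q,u)\|_{X^s}dt\Big).
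\label{transport}
\end{equation}
Let $f$ and $g$ be nonzero real Schwartz functions with spectrum in $B(0,1)$. For large $n$, we take $v=n^{-1-\fd}g(x)\sin(nx_1)e_1$, so that $\|\n v\|_{\B{\fd}}\lesssim\|g\|_{L^2}$.

\emph{The case $s>\fd+1$.} We choose $u=0$ and $q=g-t\,v\cdot\n g$. For fixed $m$ and $\nu$, we have $a_j\sim2^j$ when $j\geq0$. Hence the left-hand side of \eqref{transport} is of order $n^{s-1-\fd}$. On the other hand, $(\d_t+v\cdot\n)q=-t\,v\cdot\n(v\cdot\n g)$ has spectrum in $B(0,3n)$ and $L^2$ norm $O(n^{-1-d})$. The right-hand side is thus $O(1+n^{s-1-d})$, which is a contradiction.

\emph{The case $\sigma=s-1\leq-\fd$.} We choose $q=0$ and $u=\big(n^{\fd}f\cos(nx_1)+\frac t2fg\big)e_1$. Then
$$
(\d_t+v\cdot\n)u=\Big(\frac12fg\cos(2nx_1)+\frac1{2n}g\,\d_1f\sin(2nx_1)+\frac t2v\cdot\n(fg)\Big)e_1.
$$
This function is bounded in $L^2$ and has frequencies of order $n$, so it tends to $0$ in $\B{\sigma}$. Provided that $fg\in\B{\sigma}$, \eqref{transport} gives
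$$
\|fg\|_{\B{\sigma}}\lesssim\Phi(C\|g\|_{L^2})\,\|f\|_{L^2}\lim_{n\to\infty}n^{\sigma+\fd}.
$$
If $\sigma<-\fd$, this is false as soon as the spectrum of $fg$ avoids the origin. If $\sigma=-\fd$, take $f=f_0+f_0(\cdot-x_0)$ and $g=f_0-f_0(\cdot-x_0)$, with $f_0$ fixed. Then $\hat{fg}=(1-e^{-ix_0\cdot\xi})\hat{f_0^2}$ and $\hat{f_0^2}(0)>0$. The left-hand side is finite and of order $\log|x_0|$ for large $x_0$, while the right-hand side stays bounded. $\blacksquare$

\subsection{The condition on the symbol}

The condition is sufficient by Theorem \ref{main}. We prove that it is necessary by a parametric resonance. Write $m(\xi)=m(|\xi|)$, and assume that the estimate holds with the factor $Ce^{CV}$ for all $\mu=\nu>0$.

Let $B$ be a Lipschitz function on $[0,T]$ with $B(0)=B(T)=0$. Put $\varsigma(t)=e^{-B(t)}|\xi|$, and let $y(t,|\xi|)$ solve
\begin{equation}
y_1'=-\varsigma y_2,\qquad y_2'=\varsigma m(\varsigma)y_1-\nu\varsigma^2y_2,\qquad y(0)=(1,0).
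\label{ode}
\end{equation}
For a real radial $g\in C_c^\infty(\R^d\setminus\{0\})$, the pair
$$
(q,u)(t,x)=\int e^{ie^{-B(t)}x\cdot\xi}\Big(y_1,\,-i\frac\xi{|\xi|}y_2\Big)g(\xi)\,d\xi
$$
solves $(L_m)$ with $v=B'(t)x$ and no force. Its Fourier transform is $C^1$ with compact support, so $x\cdot\n(q,u)\in L^\infty_TL^2$.

This field $v$ is not admissible. We replace it by $v^k=B'(t)\,x\,\zeta(2^{-k}x)$, with $\zeta$ as in the proof of Proposition \ref{Lr}. By scaling, $\|\n v^k\|_{\B{\fd}}=c_2|B'(t)|$, with $c_2$ independent of $k$. The resulting forces $(v^k-v)\cdot\n(q,u)$ tend to $0$ in $L^1_TL^2$ as $k\to\infty$, and their spectrum stays in a fixed annulus. So the estimate holds for $(q,u)$ with no force and with $V(T)=c_2\int_0^T|B'|\,dt$.

We shrink the support of $g$ to a sphere $|\xi|=\varsigma_1$, and then let $\nu\to0$. For the solution of \eqref{ode} with $\nu=0$, we obtain
$$
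|y_1(T,\varsigma_1)|\leq C\exp\Big(Cc_2\int_0^T|B'|\,dt\Big).
$$
Approximating jumps by steep ramps, we extend this to step functions $B$, with the total variation in place of the integral.

Now let $\varsigma$ take two values $\varsigma_1$ and $\varsigma_2$ in turn, each during the quarter period $\pi/(2\varsigma_i\sqrt{m(\varsigma_i)})$. One cycle sends $(1,0)$ to $(0,\sqrt{m(\varsigma_1)})$ and then to $(-\sqrt{m(\varsigma_1)/m(\varsigma_2)},0)$. After $n$ cycles,
$$
\Big(\frac{m(\varsigma_1)}{m(\varsigma_2)}\Big)^{\frac n2}\leq C\exp\Big(2nCc_2\Big|\log\frac{\varsigma_1}{\varsigma_2}\Big|\Big).
$$
We let $n\to\infty$. As $\varsigma_1$ and $\varsigma_2$ are arbitrary, $\log m$ is a Lipschitz function of $\log|\xi|$, and $|\xi||\n m|\leq4Cc_2\,m$. $\blacksquare$

\subsection{The loss in $L^r$}

Let $z=\frac\nu2+i\nu\tau$ be the root of $z^2-\nu z+\kappa=0$ with $\tau>0$. Then $|z|=\sqrt\kappa$ and $\tau\sim N$. The pair $q=e^{tz\Delta}q_0$, $u=-z\n q$ is a complex free solution, and $q(1/\nu)=e^{\Delta/2}e^{i\tau\Delta}q_0$. If its spectrum lies in $\cC$, then $\|u\|_{L^r}\sim\sqrt\kappa\|q\|_{L^r}$.

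Fix a nonzero Schwartz function $g$ with spectrum in $\cC$. For $r\geq2$, the dispersive estimate gives $\|e^{\pm i\tau\Delta}g\|_{L^r}\lesssim\tau^{-\theta(r)}$, and we take $q_0=e^{-i\tau\Delta}g$. For $r\leq2$, we take $q_0=g$ and use
$$
1\sim\|q(1/\nu)\|_{L^2}^2\leq\|q(1/\nu)\|_{L^r}\|q(1/\nu)\|_{L^{r'}}\lesssim\tau^{-|\theta(r)|}\|q(1/\nu)\|_{L^r}.
$$
In both cases, the real or the imaginary part of the solution has the required growth. $\blacksquare$

\section{Convergence from the non-local to the local model}

We now prove Theorem \ref{nonlinear}. Since $\omega_ja_j^2\geq p\nu2^{2j}$, interpolation in time shows that $\|(q,u)\|_{E^s(t)}$ controls
\begin{equation}
\nu\|q\|_{L_t^\infty\B{s}}+\sqrt{p\nu}\,\|q\|_{L_t^2\B{s}}+\|u\|_{L_t^\infty\B{s-1}}+\nu_0\|u\|_{L_t^1\B{s+1}}+\|\cA u\|_{L_t^1\B{s-1}}.
\label{control}
\end{equation}

\subsection{Global existence}

We use the following result of Charve \cite[Theorem 1]{Clocal}. Let $\ee\geq0$ and $(q_0,u_0)\in\B{\fd}\times\B{\fd-1}$, with $\inf(1+q_0)>0$. Then for some $T>0$, system $(RW_\ee)$ has a unique solution in $C([0,T];\B{\fd}\times\B{\fd-1})$ such that $\n u$ and $D[q]$ belong to $L_T^1\B{\fd}$. Uniqueness in Theorem \ref{nonlinear} is meant in this class.

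Let $[0,T^*[$ be the maximal interval of existence. The equation $\d_tq=-\div((1+q)u)$ shows that $q$ is also locally bounded in $\B{\fd-1}$. So Theorem \ref{main} applies with $v=u$ and $s=\fd$, and $Y(t)=\|(q,u)\|_{E^{d/2}(t)}$ is finite and continuous.

As long as $Y\leq c\nu_0$ with $c$ small, we have $|q|\leq\frac12$ and $V\lesssim1$. By \eqref{product}, \eqref{wproduct} and \eqref{control}, the norm of the right-hand side of $(RW_\ee)$ in $L^1_tX^{d/2}$ is
$$
\lesssim\int_0^t\Big(\|(q,0)\|_{X^{d/2}}\|u\|_{\B{\fd+1}}+p\|q\|_{\B{\fd}}^2+\|q\|_{\B{\fd}}\|\cA u\|_{\B{\fd-1}}\Big)d\tau\lesssim\frac{Y^2}{\nu_0}.
$$
Thus $Y\lesssim Y_0+Y^2/\nu_0$. If $\eta$ is small, a continuity argument gives $Y\lesssim Y_0$ on $[0,T^*[$.

Suppose that $T^*<\infty$. By the equations, each block has a limit in $L^2$ at $T^*$. The bound on $Y$ and dominated convergence show that $(q,u)$ has a limit in $\B{\fd}\times\B{\fd-1}$. The solution can then be extended, which is a contradiction.

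\subsection{The rate of convergence}

We write $(q,u)=(q^0,u^0)$ and $(\delta q,\delta u)=(q^\ee-q,u^\ee-u)$. We have $m^\ee\leq m^0$, and both $a_j$ and $\omega_ja_j$ increase with $m_j$. So the case $\alpha=0$ follows from the global bounds. By interpolation, it is enough to treat $1\leq\alpha\leq2$ with $\alpha<d-1$. Then $s=\fd-\alpha$ satisfies
$$
s>1-\fd\qquad\mbox{and}\qquad\fd-1\leq s+1\leq\fd.
$$

The consistency error is $G^\ee=\n(m^0-m^\ee)(D)q$. From $0\leq x-1+e^{-x}\leq\min(x,x^2)$ we get $0\leq m^0-m^\ee\leq\kappa\ee^\alpha|\xi|^{2+\alpha}$. The weights of the local model satisfy $\kappa2^{3j}\leq(1+\sqrt\kappa/\nu)\,\omega_ja_j$. Therefore
\begin{equation}
\|G^\ee\|_{L^1\B{s-1}}\lesssim\ee^\alpha\kappa\|q\|_{L^1\B{\fd+2}}\lesssim\Big(1+\frac{\sqrt\kappa}\nu\Big)\ee^\alpha Y_0.
\label{consistency}
\end{equation}

Let us check that $\delta Y=\|(\delta q,\delta u)\|_{E^s(T)}$, defined with $m^\ee$, is finite for $T<\infty$. Both solutions belong to $L_T^2(\B{\fd-1}\cap\B{\fd})$. By \eqref{product}, for each of them $\div(qu)$ belongs to $L_T^1(\B{s-1}\cap\B{s})$, while $u\cdot\n u$, $\Pi'(q)\n q$ and $J(q)\cA u$ belong to $L_T^1\B{s-1}$. So $(\delta q,\delta u)$ solves $(L_{m^\ee})$ with $v=0$, zero data and forces in $L_T^1X^s$. Summing \eqref{blockest} with $b=0$ gives $\delta Y<\infty$.

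We now apply Theorem \ref{main} to $(\delta q,\delta u)$, with $v=u^\ee$ and
\begin{align*}
F&=-\delta q\,\div u^\ee-\div(q\,\delta u),\\
G&=G^\ee-\delta u\cdot\n u+p\n\big(\Pi(q^\ee)-\Pi(q)\big)-\big(J(q^\ee)-J(q)\big)\cA u-J(q^\ee)\cA\delta u.
\end{align*}
We use \eqref{product}, \eqref{wproduct}, the bound $a_j\leq\sqrt p+(\nu+\sqrt\kappa)2^j$ and $\Pi'(0)=0$. They give
\begin{align*}
\|(F,0)\|_{X^s}&\lesssim\|(\delta q,0)\|_{X^s}\|u^\ee\|_{\B{\fd+1}}+\Big(\sqrt p\,\|q\|_{\B{\fd-1}}+(\nu+\sqrt\kappa)\|q\|_{\B{\fd}}\Big)\|\delta u\|_{\B{s+1}},\\
\|G-G^\ee\|_{\B{s-1}}&\lesssim\|\delta u\|_{\B{s-1}}\|u\|_{\B{\fd+1}}+p\,\|(q,q^\ee)\|_{\B{\fd}}\|\delta q\|_{\B{s}}\\
&\qquad+\|\delta q\|_{\B{s}}\|\cA u\|_{\B{\fd-1}}+\|q^\ee\|_{\B{\fd}}\|\cA\delta u\|_{\B{s-1}}.
\end{align*}
By \eqref{control} and the global bounds, the time integral of each term is $\lesssim Y_0\,\delta Y/\nu_0\leq\eta\,\delta Y$. For small $\eta$ these terms are absorbed. Then \eqref{consistency} gives the result, uniformly in $T$. $\blacksquare$

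\section{Appendix}

\subsection{Besov spaces}

We follow \cite[Chapter 2]{BCD}. Let $\chi$ be a smooth, radial, nonincreasing function, equal to $1$ on $B(0,\frac34)$ and supported in $B(0,\frac43)$. We set $\dot S_j=\chi(2^{-j}D)$ and $\ddj=\dot S_{j+1}-\dot S_j$. Then $f_j=\ddj f$ has spectrum in $2^j\cC$, and $\|f\|_{\B{s}}=\sum_j2^{js}\|f_j\|_{L^2}$. Polynomials are excluded as usual, so that $\n f=\sum_j\n f_j$.

If $S$ is supported in $B(0,2^{j+2})$ and $|\d^\beta S|\leq A2^{-j|\beta|}$ for $|\beta|\leq d+2$, then integration by parts gives
\begin{equation}
\|\check S\|_{L^1}+2^j\big\||z|\check S\big\|_{L^1}\lesssim A.
\label{kernel}
\end{equation}

We use the classical product and composition laws
\begin{equation}
\|fg\|_{\B{s_1+s_2-\fd}}\lesssim\|f\|_{\B{s_1}}\|g\|_{\B{s_2}},\qquad\|H(f)\|_{\B{\fd}}\lesssim\|f\|_{\B{\fd}}.
\label{product}
\end{equation}
The first holds for $s_1,s_2\leq\fd$ with $s_1+s_2>0$. The second holds for $H$ smooth on $]-1,1[$ with $H(0)=0$, and $|f|\leq\frac12$. For $1-\fd<s\leq\fd$, they imply
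\begin{equation}
\|(fg,0)\|_{X^s}\lesssim\|(f,0)\|_{X^s}\|g\|_{\B{\fd}}.
\label{wproduct}
\end{equation}
Indeed, \eqref{slow} gives $a_j\lesssim(1+2^{j-l})a_l$ for all $j$ and $l$. Hence
$$
\|(f_lg,0)\|_{X^s}\lesssim a_l\big(\|f_lg\|_{\B{s-1}}+2^{-l}\|f_lg\|_{\B{s}}\big)\lesssim2^{l(s-1)}a_l\|f_l\|_{L^2}\|g\|_{\B{\fd}},
$$
and we sum over $l$.

\subsection{Localized norms}

The norms $\|\cdot\|_{r,R}$ are Wiener amalgam norms. The following properties are standard, and we prove them in order to display the dependence on $R$.

\begin{lem}\label{amalgam}
Let $1\leq r\leq\infty$ and $\theta=\theta(r)$. The following hold uniformly in $R>0$.
\begin{itemize}
\item[(a)] The norm $\|\cdot\|_{r,R}$ is invariant under translations and monotone in $|f|$. In particular $\|gf\|_{r,R}\leq\|g\|_{L^\infty}\|f\|_{r,R}$ and $\|g*f\|_{r,R}\leq\|g\|_{L^1}\|f\|_{r,R}$.
\item[(b)] If $|\zeta(y)|\lesssim(1+|y|)^{-d-1}$, then $R^{-\frac dr}\|\zeta(\frac{y-x}R)f(y)\|_{L^r_xL^2_y}\lesssim\|f\|_{r,R}$. The reverse inequality holds if $\zeta\geq\frac12$ on $B(0,1)$.
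\item[(c)] If $\varrho\leq r$, then $\|f\|_{r,R}\lesssim\|f\|_{\varrho,R}$. For $N\geq1$,
$$
\min(1,N^\theta)\|f\|_{r,R}\lesssim\|f\|_{r,NR}\lesssim\max(1,N^\theta)\|f\|_{r,R}.
$$
\item[(d)] If $f$ has spectrum in $B(0,2^{j+2})$, then $2^{j\theta}\|f\|_{r,2^{-j}}\sim\|f\|_{L^r}$.
\end{itemize}
\end{lem}

\noindent\textbf{Proof:} Point (a) follows from the definition and Minkowski's inequality. For (b), we bound $|\zeta|$ by a summable combination of indicator functions of unit balls. The reverse inequality is immediate.

Tile $\R^d$ by cubes $Q$ of side $R$. A ball of radius $R$ meets a bounded number of cubes, and $Q\subset B(x,2\sqrt dR)$ for $x\in Q$. Together with (b), this shows that $\|f\|_{r,R}$ is comparable to the $\ell^r$ norm of the sequence $(\|f\|_{L^2(Q)})_Q$. This gives the first part of (c). If $N$ is an integer, the second part is the comparison of the $\ell^2$ and $\ell^r$ norms on $\R^{N^d}$. The general case follows because, by (b), comparable radii give equivalent norms.

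For (d), write $f=2^{jd}g(2^j\cdot)*f$ with $g$ a fixed Schwartz function. For the cubes of side $2^{-j}$,
$$
\sup_Q|f|\lesssim\sum_{Q'}\big(1+2^j{\rm dist}(Q,Q')\big)^{-d-1}\frac1{|Q'|}\int_{Q'}|f|\,dy.
$$
By Young's inequality, the sequences of the $L^1$, $L^2$, $L^r$ and $L^\infty$ means of $|f|$ over these cubes have comparable $\ell^r$ norms. This is (d). $\blacksquare$

\end{document}
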